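\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\oT}{{\omega\mathrm{T}}}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\title{Skew Lines and Morphisms\\ of Generalized Chain Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A short proof is given for the classification, due to Blunck and Havlicek, of
the distant-preserving bijections and the bijective morphisms of generalized
chain geometries over rings of $2\times2$-matrices. Its only external
ingredient is the fundamental theorem of projective geometry. The proof also
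shows that every distant-preserving surjection between such geometries is
bijective.
\end{abstract}
\parskip .8mm
\parindent0cm

\section{Introduction}

In \cite{BH2}, Blunck and Havlicek studied generalized chain geometries
$\Sigma(F,R)$ by representing the points of the projective line $\PP(R)$ as
subspaces of a projective space. For rings $R$, $R'$ of $2\times2$-matrices
over fields they described all distant-preserving bijections
$\PP(R)\to\PP(R')$ and all bijective morphisms $\Sigma(F,R)\to\Sigma(F',R')$;
see \cite{BH2}, Theorems 5.1 and 5.3. Our aim is a simpler proof of this
classification.

For these rings the points of $\PP(R)$ are the lines of a projective
$3$-space, and ``distant'' means ``skew''. Bijections that preserve skewness
in both directions are covered by a classical argument of Chow \cite{chow}.
The difficulty is that here only one direction is given. In \cite{BH2} it is
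overcome by quoting Brauner \cite{brau} and Havlicek \cite{havl}. As explained
in \cite{havl}, that route has three stages. First, the inverse line mapping
is shown to come from an embedding of projective spaces. Next, it is shown to
induce semicollineations of quotient spaces, which are collineations by a
result of Ceccherini \cite{cecc}. Finally, the surjectivity of the embedding is
deduced. For $R=R'$ one may instead quote Huang's theorem on general Grassmann
spaces \cite{huang}. The later papers \cite{BHcomp}, \cite{BHdist}, and
\cite{HH} allow larger matrices, but their classification theorems assume both
directions.

We obtain the missing direction at the outset, by joining the points of one
plane with one point outside it (Proposition \ref{key}). This argument of a few
lines is the main point of the paper. It makes embeddings, quotient spaces, and
semicollineations unnecessary, and it does not even require the mapping to be
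injective.

Section 2 contains all the geometry that is needed. In Section 3 we pass to
coordinates (Theorem \ref{distant}), and in Section 4 we take the chains into
account (Theorem \ref{morph}). One formula of \cite{BH2} needs a correction, as
its authors have pointed out; we prove the theorems in their correct form, for
all fields (see Remark \ref{corr}). Section 5 is an independent supplement on
the other principal result of \cite{BH2}, the characterization of reguli. There
our simplification is only a minor one.

Fields need not be commutative. Subrings and homomorphisms respect the unit
element. Mappings are written as exponents and composed from left to right.

\section{Lines}

Let $\Pi$ and $\Pi'$ be $3$-dimensional projective spaces with line sets $\cG$
and $\cG'$. Two lines, possibly equal, {\em meet} if they have a common point;
otherwise they are {\em skew}. A {\em star} is the set of all lines through a
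point, and a {\em ruled plane} is the set of all lines in a plane. Passing to
the dual space changes neither the lines nor the relation of meeting, but it
interchanges stars and ruled planes. A {\em correlation} $\Pi\to\Pi'$ is a
collineation of the dual of $\Pi$ onto $\Pi'$.

We recall that {\em every set of mutually meeting lines is contained in a star
or in a ruled plane}. Indeed, let two distinct members have the common point
$P$ and span the plane $\varepsilon$. Each member that misses $P$ lies in
$\varepsilon$. If there is such a member, then each member through $P$ meets it
in a point other than $P$, and so lies in $\varepsilon$ too.

\begin{prop}\label{key}
Let $\alpha:\cG\to\cG'$ be a surjection that takes skew lines to skew lines.
Then $\alpha$ takes meeting lines to meeting lines.
\end{prop}

\begin{proof}
By hypothesis, two lines meet whenever their images do. Let $a,b\in\cG$ meet,
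and choose a plane $\varepsilon'$ through $a^\alpha$. The lines whose images
lie in $\varepsilon'$ meet mutually. So, after dualizing $\Pi$ if necessary,
there is a plane $\varepsilon$ such that for all $y\in\cG$
\begin{equation}\label{back}
  y^\alpha\subset\varepsilon'\ \Longrightarrow\ y\subset\varepsilon .
\end{equation}
In particular, $a\subset\varepsilon$. Choose a point $O\notin\varepsilon$; if
$b\not\subset\varepsilon$, choose it on $b$. For each point $P\in\varepsilon$
the line $(OP)^\alpha$ is not contained in $\varepsilon'$, by (\ref{back}).
Hence
\[
  P':=(OP)^\alpha\cap\varepsilon'
\]
is a point. We claim that for all $x\in\cG$
\begin{equation}\label{forth}
  P\in x\subset\varepsilon\ \Longrightarrow\ P'\in x^\alpha\subset\varepsilon'.
\end{equation}
To see this, write $x=PQ$ and take a line of $\varepsilon'$ containing $P'$ and
$Q'$. By surjectivity it has the form $y^\alpha$. Then $y$ lies in
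$\varepsilon$ and meets both $OP$ and $OQ$. So $y=PQ=x$, which proves
(\ref{forth}).

If $b\subset\varepsilon$, then $a^\alpha$ and $b^\alpha$ both lie in
$\varepsilon'$ by (\ref{forth}), and so they meet. Otherwise $b=OP$, where $P$
is the common point of $a$ and $b$. Then $P'$ lies on $b^\alpha$ by definition
and on $a^\alpha$ by (\ref{forth}).
\end{proof}

Now Chow's argument with maximal sets \cite{chow} applies. We give it in full.

\begin{thm}\label{lines}
Every surjection $\alpha:\cG\to\cG'$ that takes skew lines to skew lines is
induced by a collineation or a correlation $\Pi\to\Pi'$.
\end{thm}

\begin{proof}
Let $x\ne y$ be lines, and let $P\in x\setminus y$. A line $z$ through $P$ that
is not in the plane spanned by $P$ and $y$ meets $x$ but not $y$. By
Proposition \ref{key} and the hypothesis, $z^\alpha$ meets $x^\alpha$ but not
$y^\alpha$. So $\alpha$ is a bijection, and it preserves meeting in both
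directions.

Consequently, $\alpha$ induces a bijection between the maximal sets of mutually
meeting lines of the two spaces. These are the stars and the ruled planes. Two
distinct maximal sets are of the same kind exactly if they share precisely one
line, since a star and a ruled plane share either no line or a whole pencil.
So $\alpha$ either preserves the two kinds or interchanges them. After
dualizing $\Pi$ if necessary, it therefore induces a bijection of the stars of
$\Pi$ onto the stars of $\Pi'$. Passing to their centres gives a bijection
$\mu$ of the point sets with $P\in x\Leftrightarrow P^\mu\in x^\alpha$. This
is a collineation inducing $\alpha$.
\end{proof}

\section{Matrices}

Let $R$ and $R'$ be the rings of $2\times2$-matrices over fields $K$ and $K'$,
with unit matrices $E$ and $E'$. We read $(A,B)\in R^2$ as a $2\times4$-matrix
over $K$; likewise $\GL_2(R)=\GL_4(K)$. The points of $\PP(R)$ are the
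submodules $R(A,B)$ where $(A,B)$ is the upper half of an invertible matrix,
i.e., has rank $2$. Points $R(A,B)$ and $R(C,D)$ are {\em distant} if
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is invertible. A
mapping is {\em distant-preserving} if it takes distant points to distant
points.

The submodule $R(A,B)$ consists of all $2\times4$-matrices whose rows belong to
the left row space of $(A,B)$. As in \cite{BH2}, we identify it with this row
space. Then $\PP(R)$ is the line set of the projective $3$-space on $K^4$, and
distant points are skew lines. An invertible matrix acts by right
multiplication, and we use the same letter for the matrix and the mapping.

For a matrix $M=(m_{ij})$ of any size, an isomorphism $\kappa:K\to K'$, and an
antiisomorphism $\omega:K\to K'$, put $M^\kappa=(m_{ij}^\kappa)$ and
$M^\oT=(m_{ji}^\omega)$. Then $(MN)^\kappa=M^\kappa N^\kappa$ and
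$(MN)^\oT=N^\oT M^\oT$. We define mappings $\PP(R)\to\PP(R')$ by
\begin{align}
 \overline\kappa &: R(A,B)\mapsto R'(A^\kappa,B^\kappa),\label{iso}\\
 \widehat\omega  &: R(A,B)\mapsto
      \{(X,Y)\in R'^2\mid -XB^\oT+YA^\oT=0\}.\label{anti}
\end{align}
The first is induced by the semilinear bijection $w\mapsto w^\kappa$, hence by
a collineation. The second is the restriction to lines of the mapping of
subspaces
\begin{equation}\label{perp}
 W\mapsto\{x\in K'^4\mid xJw^\oT=0\mbox{ for all }w\in W\},\qquad
 J=\begin{pmatrix}0&-E'\\E'&0\end{pmatrix}.
\end{equation}
This is a correlation: $w\mapsto Jw^\oT$ is an $\omega$-semilinear bijection of
$K^4$ onto the right vector space of columns, which is the dual of $K'^4$, and
(\ref{perp}) takes the annihilator of the image of $W$. The use of annihilators
here, and of the opposite field below, follows \cite{BHdual} and \cite{BHdist}.

We shall need the fundamental theorem of projective geometry (\cite{artin},
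Theorem 2.26) in this form: {\em every collineation between the projective
spaces on $K^4$ and $K'^4$ is induced by a mapping $w\mapsto w^\kappa H'$,
where $\kappa:K\to K'$ is an isomorphism and $H'\in\GL_4(K')$.}

\begin{thm}\label{distant}
For a mapping $\alpha:\PP(R)\to\PP(R')$ the following conditions are
equivalent:
\begin{enumerate}
\item $\alpha=\overline\kappa H'$ with an isomorphism $\kappa:K\to K'$, or
 $\alpha=\widehat\omega H'$ with an antiisomorphism $\omega:K\to K'$, where
 $H'\in\GL_2(R')$.
\item $\alpha$ is bijective, and both $\alpha$ and $\alpha^{-1}$ are
 distant-preserving.
\item $\alpha$ is bijective and distant-preserving.
\item $\alpha$ is surjective and distant-preserving.
\end{enumerate}
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b) holds because $\alpha$ is induced by a collineation or a
correlation. (b) $\Rightarrow$ (c) $\Rightarrow$ (d) is trivial.

(d) $\Rightarrow$ (a): We apply Theorem \ref{lines}. If $\alpha$ is induced by
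a collineation, then $\alpha=\overline\kappa H'$ by the fundamental theorem.
Suppose that it is induced by a correlation. Let $K^\circ$ be the opposite
field, and regard the identity $\iota:K\to K^\circ$ as an antiisomorphism. Then
$\widehat\iota^{\,-1}\alpha$ is induced by a collineation, so it equals
$\overline\kappa H'$ for an isomorphism $\kappa:K^\circ\to K'$ and some $H'$.
Applying $\kappa$ to the equation in (\ref{anti}) shows that
$\widehat\iota\,\overline\kappa=\widehat\omega$ with $\omega=\iota\kappa$.
Hence $\alpha=\widehat\omega H'$.
\end{proof}

The next two remarks serve only to compare our formulas with those of
\cite{BH2}.

\begin{rem}\label{corr}
In \cite{BH2}, Theorems 5.1 and 5.3, our $\omega$ appears as an
antiautomorphism of $K$ followed by an isomorphism $\kappa:K\to K'$. If
$K\cong K'$, then every $\omega$ has this form, namely
$\omega=(\omega\kappa^{-1})\kappa$. So the two formulations agree unless $K'$
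is antiisomorphic but not isomorphic to $K$. In that case the list in
\cite{BH2} is empty, although $\widehat\omega$ exists. This happens, for
example, if $K$ is a central division algebra of degree $3$ over $\mathbb Q$
and $K'=K^\circ$, because a Brauer class of order $3$ differs from its inverse.
Blunck and Havlicek noted the need for a correction in \cite{BHdist}, after
Theorem 5.4.
\end{rem}

\begin{rem}
In \cite{BH2}, Theorem 5.3, the mapping (\ref{anti}) is written in Bartolone's
form \cite{bart}, which in our notation reads
\[
  R(A,E+AB)\mapsto R'(A^\oT,E'+A^\oT B^\oT).
\]
This agrees with (\ref{anti}), since the pair on the right has rank $2$ and
solves the equation $-X(E'+B^\oT A^\oT)+YA^\oT=0$. It also covers every point
$R(C,D)$. Indeed, there is a line skew to both $R(0,E)$ and $R(C,D)$: join a
point $P$ on neither line with a point in neither of the planes that they span
with $P$. (No vector space is a union of two proper subspaces.) This line has
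the form $R(E,B)$ with $D-CB$ invertible, and $A:=(D-CB)^{-1}C$ gives
$R(C,D)=R(A,E+AB)$.
\end{rem}

\section{Chains}

Now let $F$ be any subfield of $R$. The {\em chains} of $\Sigma(F,R)$ are the
images under $\GL_2(R)$ of the {\em standard chain}
\[
  \PP(F)=\{R(E,0)\}\cup\{R(M,E)\mid M\in F\}.
\]
Two distinct points are distant exactly if they lie on a common chain. For the
points of $\PP(F)$ are mutually distant, as non-zero elements of $F$ are
invertible, and each distant pair is an image of the pair $R(E,0)$, $R(0,E)$.

Let $F'$ be a subfield of $R'$. A {\em morphism} $\Sigma(F,R)\to\Sigma(F',R')$
is a mapping of points that takes each chain into a chain. It is {\em
fundamental} if it takes $\PP(F)$ into $\PP(F')$ and $R(E,0)$, $R(0,E)$,
$R(E,E)$ to $R'(E',0)$, $R'(0,E')$, $R'(E',E')$, in this order. Since
$\GL_2(F')$ is $3$-transitive on $\PP(F')$, every bijective morphism is a
fundamental one followed by an element of $\GL_2(R')$.

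\begin{thm}\label{morph}
A mapping $\PP(R)\to\PP(R')$ is a fundamental bijective morphism
$\Sigma(F,R)\to\Sigma(F',R')$ if, and only if, it has one of the forms
\begin{align*}
 \overline\kappa\,\diag(S,S)&\quad\mbox{with }S^{-1}F^\kappa S\subset F',\\
 \widehat\omega\,\diag(S,S)&\quad\mbox{with }S^{-1}F^\oT S\subset F',
\end{align*}
where $S\in\GL_2(K')$, and where $\kappa:K\to K'$ is an isomorphism or
$\omega:K\to K'$ is an antiisomorphism, respectively.
\end{thm}

\begin{proof}
A bijective morphism is distant-preserving. So by Theorem \ref{distant} we need
only consider the bijections $\alpha=\tau H'$ with $\tau=\overline\kappa$ or
$\tau=\widehat\omega$. Write $M^*$ for $M^\kappa$ or $M^\oT$, accordingly. In
both cases (\ref{iso}) and (\ref{anti}) give
\[
  R(E,0)^\tau=R'(E',0),\qquad R(M,E)^\tau=R'(M^*,E').
\]
Hence $\alpha$ has the prescribed effect on the three distinguished points
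exactly if $H'$ fixes $R'(E',0)$, $R'(0,E')$, and $R'(E',E')$, i.e., if
$H'=\diag(S,S)$ with $S\in\GL_2(K')$. Then $R(M,E)^\alpha=R'(S^{-1}M^*S,E')$,
so $\PP(F)^\alpha\subset\PP(F')$ is equivalent to $S^{-1}M^*S\in F'$ for all
$M\in F$.

It remains to show that such an $\alpha$ takes every chain $\PP(F)^G$,
$G\in\GL_2(R)$, into a chain. There is a $G'\in\GL_2(R')$ with
$G\tau=\tau G'$. For $\tau=\overline\kappa$ take $G'=G^\kappa$. For
$\tau=\widehat\omega$ take $G'=J(G^\oT)^{-1}J^{-1}$, and use (\ref{perp})
together with $(xG')J(wG)^\oT=xJw^\oT$. With $G''=H'^{-1}G'H'$ we obtain
$G\alpha=\alpha G''$, and so $\PP(F)^{G\alpha}\subset\PP(F')^{G''}$.
\end{proof}

\section{Reguli}

We close with \cite{BH2}, Theorem 3.1. The plan of the proof is that of
\cite{BH2}. The difference is that the required basis vectors are read off
directly from the linking projectivities, so that no inner automorphisms have
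to be compensated.

Let $U\ne\{0\}$ be a left vector space over $K$, of any dimension, and let
$\varphi:K\to\End_K(U)$ be a ring homomorphism. We write $u\cdot k$ for the
image of $u$ under $k^\varphi$. The associated model $\PP(K)^\Phi$ consists of
the mutually complementary subspaces
\[
 \Gamma_\infty=U\times\{0\},\qquad
 \Gamma_k=\{(u\cdot k,u)\mid u\in U\}\quad(k\in K)
\]
of $U\times U$. A {\em transversal} is a line that meets each of them in one
point and is covered by them. Two transversals are {\em projectively linked} if
a linear bijection between them matches the points that lie on the same
element of $\PP(K)^\Phi$. Each basis $(b_i)$ of $U$ yields a homomorphism
$\lambda$ with $b_i\cdot k=kb_i$ and a model $\PP(K)^\Lambda$. By a {\em
regulus} we mean an image of such a model under a linear bijection of
$U\times U$. This is the description used in \cite{BH2}; for the equivalent
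synthetic definition see \cite{blunck}.

\begin{thm}
The following conditions are equivalent:
\begin{enumerate}
\item $\PP(K)^\Phi$ is a regulus.
\item The transversals of\/ $\PP(K)^\Phi$ span $U\times U$ and are mutually
 projectively linked.
\item There are a basis $(b_i)$ of $U$ and a $\sigma\in\Aut(K)$ with
 $b_i\cdot k=k^\sigma b_i$ for all $i$ and all $k\in K$.
\end{enumerate}
\end{thm}

\begin{proof}
For $u\ne0$ put $T_u=Ku\times Ku$. Every transversal has this form, since it
meets $\Gamma_\infty$, $\Gamma_0$, and $\Gamma_1$. The line $T_u$ meets
$\Gamma_k$ exactly if $u\cdot k=k^\sigma u$ for some $k^\sigma\in K$, and then
the common point is $K(k^\sigma u,u)$. If this holds for all $k$, then $\sigma$
is an endomorphism of the field $K$, and we call $u$ a {\em $\sigma$-vector}.
So $T_u$ is a transversal exactly if $u$ is a $\sigma$-vector with
$\sigma\in\Aut(K)$.

In this case the transversals linked to $T_u$ are the lines $T_v$ where $v$ is
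a $\sigma$-vector. Indeed, for such a $v$ the mapping $(xu,yu)\mapsto(xv,yv)$
is a link. Conversely, any link starting from $T_u$ respects $\Gamma_\infty$,
$\Gamma_0$, $\Gamma_1$, so it has this form for some $v\neq0$. As it respects
$\Gamma_k$, we get $v\cdot k=k^\sigma v$.

(b) $\Rightarrow$ (c): All transversals come from $\sigma$-vectors for a single
$\sigma\in\Aut(K)$. These vectors span $U$, so they include a basis.

(c) $\Rightarrow$ (a): Here $\varphi=\sigma\lambda$, whence
$\PP(K)^\Phi=\PP(K)^\Lambda$.

(a) $\Rightarrow$ (b): Condition (b) is invariant under linear bijections, so
let $\varphi=\lambda$. The transversals $T_{b_i}$ span $U\times U$. Any
transversal can be written as $T_u$, where $u=\sum x_ib_i$ has a coordinate
$x_j=1$. Comparing $j$-th coordinates in $\sum x_ikb_i=k^\sigma u$ gives
$\sigma=\mathrm{id}$. So all transversals are linked.
\end{proof}

\end{document}
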